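\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Gabor frames of B-splines at irrational density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B-splines, Gabor frames, frame set, Ron--Shen matrix, truncated exponential series.}

\begin{abstract}
Gr\"ochenig conjectured that the Gabor system $\mathcal{G}(Q_N,a,b)$ of the B-spline of order $N\ge2$ is a frame whenever $ab<1$, $a<N$ and $b\ne2,3,\dots$. Infinitely many segments of counterexamples have been found, all on hyperbolas with rational $ab$, and they become more intricate as $b$ grows. We prove that for every order $N$ there is a number $b_N$ such that the conjecture is true at every point with $b\ge b_N$ and irrational $ab$. No exceptional set and no Diophantine condition is needed, and the frames have compactly supported dual windows. Thus, for large $b$, all obstructions lie on the integer lines or on rational hyperbolas.
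\end{abstract}
\maketitle

\section{Introduction}
Given $g\in L^2(\R)$ and $a,b>0$, the Gabor system
$\mathcal{G}(g,a,b)=\{e^{2\pi ibm\cdot}g(\cdot-ak):k,m\in\Z\}$ is called a frame if
\[
A\|f\|^2\le\sum_{k,m\in\Z}|\langle f,e^{2\pi ibm\cdot}g(\cdot-ak)\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\R),
\]
with constants $A,B>0$. The pairs $(a,b)$ for which this happens form the frame set $\mathcal{F}(g)$. By the density theorem, they satisfy $ab\le1$ \cite{book}. The frame set has been determined for continuous totally positive functions \cite{TP}, for the first Hermite function \cite{FP}, for the characteristic function of an interval \cite{DS}, and for a few other windows.

The basic continuous windows of compact support are the B-splines, given by $Q_1=\chi_{[-1/2,1/2]}$ and $Q_{N+1}=Q_N*Q_1$. The system $\mathcal{G}(Q_N,a,b)$ is never a frame for $b=2,3,\dots$ \cite{DP,GJKP}. Gr\"ochenig proposed that there is no further obstruction.

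\begin{conj}[\textbf{Gr\"ochenig} \cite{mystery}]\label{conj}
For $N\ge2$,
\[
\mathcal{F}(Q_N)=\{(a,b)\in\R_+^2:\ ab<1,\ a<N,\ b\ne2,3,\dots\}.
\]
\end{conj}

Some regions in which this holds are described in \cite{AKO,CKK}. However, Lemvig and Nielsen \cite{LN} found segments of hyperbolas $ab=p/q$, close to the lines $b=2,3,\dots$, on which it fails. Gr\"ochenig \cite{partition} found counterexamples far from these lines. Ghosh and Selvan \cite{GS} proved that $\mathcal{F}(Q_2)$ misses a family of hyperbolic segments through half-integer values of $b$, as predicted in \cite{LN}, and Lemvig \cite{Lemvig} constructed a larger family for all orders. The frame set of $Q_2$ on the hyperbolas $ab=1/q$ was determined in \cite{HL,SF}.

All these results rest on the Zak transform and need $ab$ to be rational. It is natural to ask whether the hyperbolic shape of the obstructions comes from the method or from the problem. For $Q_1$ there are obstructions of irrational density \cite{DS}. On the other hand, Belov and Kulikov \cite{BK} proved that all admissible irrational densities give frames for certain random windows of compact support, and for windows whose analytic continuation has a suitable essential singularity. Their theorems do not apply to splines. Our main result answers the question for B-splines of every order when $b$ is large.

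\begin{thm}\label{main}
For every $N\ge2$ there is a number $b_N\ge2$ with the following property. If $b\ge b_N$ and $ab$ is irrational, then $\mathcal{G}(Q_N,a,b)$ is a frame if and only if $ab<1$ and $b\notin\Z$. In that case it has a bounded dual window of compact support.
\end{thm}

Since $ab$ is constant on any connected set on which it is rational, we obtain the following description of the obstructions.

\begin{cor}
In the region $ab<1$, $b\ge b_N$, $b\notin\Z$, each connected component of the complement of $\mathcal{F}(Q_N)$ is a point or a segment of a hyperbola $ab=p/q$.
\end{cor}

The segments in \cite{GS,LN,Lemvig} occur for arbitrarily large $b$, so irrationality cannot be omitted from Theorem \ref{main}. We fall short of Conjecture \ref{conj} for all irrational densities: the number $b_N$ comes from a compactness argument, and we do not know whether the restriction on $b$ can be removed. Remark \ref{rest} says what remains open for $1<b<b_N$.

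The passage from one invertible block of the Ron--Shen matrix to a frame, by recurrence of an irrational rotation, is due to Belov, Kulikov and Lyubarskii \cite{BKL}; see also \cite{BK}. The difficulty is to show that such a block exists. We continue the polynomial pieces of the spline to a complex variable. An integral identity shows that, if there is no invertible block, then deleting at most $N+1$ rows of the matrix produces a kernel vector of finite support. We exclude this vector by a weighted estimate of Carleman type at a complex point of modulus $\sqrt b$. There the matrix behaves like a differential operator whose symbol is a partial sum of the exponential series.

In Section 2 we reduce the frame property to the statement about finitely supported vectors. Section 3 contains the lemmas which exclude such vectors, and Theorem \ref{main} is proved in Section 4.

\section{A criterion for Gabor frames with irrational density}
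From now on $N\ge2$, $b>1$, and $\theta=ab\in(0,1)$ is irrational. Put
\[
\eps=1-\theta,\qquad \Gamma=\theta\Z+\Z,\qquad w_m=(-1)^m\binom Nm .
\]
A dilation and a translation reduce the study of $\mathcal{G}(Q_N,a,b)$ to that of $\mathcal{G}(g,\theta,1)$, where
\[
g(x)=\sum_{m=0}^Nw_m(x-mb)_+^{N-1}.
\]
We use the standard duality condition.

\begin{thm}[\cite{Janssen,RS}]\label{dual}
Let $g,h$ be bounded measurable functions of compact support. Suppose that, for almost every $x\in[0,\theta)$, the sum $\sum_{j\in\Z}h(x+j\theta)g(x+j\theta-k)$ equals $1$ for $k=0$ and $0$ for all other integers $k$. Then $\mathcal{G}(g,\theta,1)$ and $\mathcal{G}(\bar h,\theta,1)$ are dual frames.
\end{thm}

We separate the choice of a polynomial piece of $g$ from the point at which it is evaluated. Define
\[
G(x,t)=\sum_{0\le m\le N,\ mb\le x}w_m(t-mb)^{N-1},\qquad
P(x)=\big[G(x+j\theta-k,\ t+j\theta-k)\big]_{j,k\in\Z}.
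\]
The entries of $P(x)$ are polynomials in $t$ of degree at most $N-1$. Let $P(x-)$ be the matrix obtained by writing $mb<x$ instead of $mb\le x$. At $t=x$, both matrices become the Ron--Shen matrix $[g(x+j\theta-k)]$. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(P1)] Row $j$ of $P(x)$ is supported on the integers in $(y-Nb,y]$, where $y=x+j\theta$. We call it the row at $y$.
\item[(P2)] For each $k$ there is a row whose last nonzero entry lies in column $k$ and equals $(t-x+\eta)^{N-1}$, and a row whose first nonzero entry lies in column $k$ and equals $(x+\eta'-t)^{N-1}$. Here $\eta,\eta'\in[\eps,1]$. Indeed, take $y\in[k+\eps,k+1)$, respectively $y-Nb\in[k-1,k-\eps)$. Such rows also exist in $P(x-)$.
\item[(P3)] The $(j,k)$ entry of $P(x)-P(x-)$ is $w_m(t-x)^{N-1}$ if $x+j\theta-k=mb$ with $0\le m\le N$. All other entries vanish. In the first case we call $x+j\theta$ a \emph{knot point} belonging to $m$. Since $\theta$ is irrational, at most one knot point belongs to each $m$.
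\end{enumerate}

A \emph{block} is an interval of integers with more than $Nb+1$ elements. For a block $I$, let $K_I(x)\subset\C(t)^I$ be the space annihilated by all rows of $P(x)$ whose support lies in $I$. Let $K(x)$ be the kernel of $P(x)$ in $\C(t)^{\Z}$. Define $K_I(x-)$ and $K(x-)$ in the same way. For fixed $I$, the space $K_I(x)$ is a right-continuous step function of $x$ with left limits $K_I(x-)$. We also have the following symmetry.
\begin{enumerate}
\item[(P4)] If $\gamma=j\theta+k\in\Gamma$, then $c\mapsto\big(c_{l-k}(t-\gamma)\big)_l$ maps $K_I(x)$ onto $K_{I+k}(x+\gamma)$, and likewise for the left limits.
\end{enumerate}
Let $d$ be the minimum of $\dim K_I(x)$ over all blocks $I$ and all $x\in\R$.

\begin{lem}\label{long}
There is a number $L$ such that, for all $x$ and all blocks $I$ with at least $L$ elements, the restrictions $K(x)\to K_I(x)$ and $K(x-)\to K_I(x-)$ are isomorphisms of spaces of dimension $d$. If $d=0$, then $\mathcal{G}(g,\theta,1)$ is a frame with a bounded dual window of compact support.
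\end{lem}
\begin{proof}
By (P2), the restriction $K_{I'}(x)\to K_I(x)$ is injective for $I\subset I'$. Choose a block $I_0$ and an interval $J$ with $\dim K_{I_0}(x)=d$ for $x\in J$. Since $\theta$ is irrational, the integers $k$ with $x-k\in J+\theta\Z$ have bounded gaps, uniformly in $x$. For these $k$ we have $\dim K_{I_0+k}(x)=d$ by (P4). Hence $\dim K_I(x)=d$ for all $x$ and all sufficiently large blocks. The restrictions between such blocks are then bijective, and the first assertion follows.

Let $d=0$. After shrinking $J$, we may assume that the rows supported in $I_0$ do not depend on $x\in J$, and that one of their maximal minors is bounded away from zero for $t\in J$. Let $x\in[0,\theta)$, and choose a uniformly bounded $k$ with $x-k\in J+\theta\Z$. Each unit vector with index in $I_0+k$ is a combination of rows of the Ron--Shen matrix, with bounded indices and bounded coefficients. The extreme entries in (P2) are at least $\eps^{N-1}$ at $t=x$. So a bounded number of eliminations gives the same conclusion for the unit vector with index $0$. The coefficients can be chosen piecewise continuous in $x$. Let $h(x+j\theta)$ be the coefficient of row $j$, and apply Theorem \ref{dual}.
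\end{proof}

Blocks with at least $L$ elements will be called \emph{long}. For the next two lemmas we assume $d\ge1$. Solving the equations by means of (P2) could create poles. The first lemma shows that it does not.

\begin{lem}\label{poles}
If an element $c$ of $K(x)$ or $K(x-)$ has polynomial entries on one long block, then all its entries are polynomials. Moreover, $\max_{k\in I}\deg c_k$ is the same for all long blocks $I$.
\end{lem}
\begin{proof}
Fix a long block $I$. For $t_0\in\C$, let $\cL_I$ be the set of $c\in K(x)$ whose entries in $I$ are regular at $t_0$. It is a free module of rank $d$ over the local ring at $t_0$. By (P2), there are $\eta,\eta'\in[\eps,1]$ such that
\begin{equation}\label{incl}
\cL_I\subset\cL_{I+1}\ \text{ if }t_0\ne x-\eta,\qquad
\cL_{I+1}\subset\cL_I\ \text{ if }t_0\ne x+\eta'.
\end{equation}
For $\Omega\in\bigwedge^dK(x)$, write $\Omega|_I$ for the vector of its $d\times d$ minors with columns in $I$. Choose $\Omega_I$ so that these minors are polynomials without a common zero. It is unique up to a constant, and it generates $\bigwedge^d\cL_I$ for every $t_0$. By \eqref{incl},
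\[
\Omega_I=R\,\Omega_{I+1},\qquad R=\mathrm{const}\cdot\frac{(t-x-\eta')^{\nu'}}{(t-x+\eta)^{\nu}},
\]
with integers $\nu,\nu'\ge0$. If $\nu=\nu'=0$, then $\cL_I=\cL_{I+1}$ for all $t_0$. Using Euclidean norms and real $t$, define
\[
V(x)=\frac{\|\Omega_I|_{I+1}\|}{\|\Omega_I|_I\|}\bigg|_{t=x},\qquad
\phi_I(x)=\frac{\partial}{\partial t}\log\|\Omega_I|_I\|\,\bigg|_{t=x}.
\]
By (P4), both functions have period $\theta$, and $\phi_{I+1}(x)=\phi_I(x-1)$. Also $V>0$.

We claim that $V$ is continuous. At $t_0=x$, the module $\cL_I$ does not depend on $I$. Let $\bar K(x)$ be the space of values of its elements at $t=x$, and define $\bar K(x-)$ similarly. These are $d$-dimensional subspaces of the kernel of the same Ron--Shen matrix. By (P3), they have the same restriction to a long block far to the left. By (P2), an element of that kernel is determined by its restriction to a block. Hence $\bar K(x)=\bar K(x-)$. Since $V(x)$ and $V(x-)$ are given by the same expression in these two spaces, the claim follows.

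On an interval on which $K_{I\cup(I+1)}(x)$ is constant, we have
\[
\frac{d}{dx}\log V(x)=\phi_{I+1}(x)-\phi_I(x)-\frac{\nu'}{\eta'}-\frac{\nu}{\eta}.
\]
Integration over a period gives
\[
\int_0^\theta\Big(\frac{\nu'}{\eta'}+\frac{\nu}{\eta}\Big)\,dx=0 .
\]
Thus $\nu=\nu'=0$ on each of these intervals. As $I$ was arbitrary, this proves the first assertion for all $K(x)$ and $K(x-)$. The second follows from (P2), because the extreme entries there have degree $N-1$ and no entry has larger degree.
\end{proof}

Let $D$ be the least degree of a nonzero polynomial vector in any of the spaces $K(x)$. Let $S(x)$ and $S(x-)$ be the spaces of polynomial vectors of degree at most $D$ in $K(x)$ and $K(x-)$.

\begin{lem}\label{jumps}
The following statements hold.
\begin{enumerate}
\item[$(i)$] $S(x)\ne\{0\}$. If $c\in S(x)$ vanishes at a point $t_0$ on a long block, then $c=0$. The same holds for $S(x-)$.
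\item[$(ii)$] There is a unique linear bijection $c^-\mapsto c$ from $S(x-)$ to $S(x)$ such that $\delta=c-c^-$ always has finite support. We call these vectors $\delta$ the \emph{jumps} at $x$. They are annihilated by all rows of $P(x)$ except possibly those at knot points.
\item[$(iii)$] Suppose that $\delta_k=0$ for all jumps at points of $(x_1,x_2]$. Then for each $c\in S(x_1)$ there is $c'\in S(x_2)$ with $c'_k=c_k$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{poles}, membership in $S(x)$ can be tested on any long block. So $S(x)\neq\{0\}$ for $x$ in some interval, and hence everywhere by (P4). The same then holds for $S(x-)$. If $c\ne0$ vanished at $t_0$ on a long block, then $c/(t-t_0)$ would be a polynomial vector of degree less than $D$. This proves $(i)$.

Let $c^-\in S(x-)$. By (P3) and Lemmas \ref{long} and \ref{poles}, there are $c,\tilde c\in S(x)$ which agree with $c^-$ far to the left and far to the right, respectively. At $t=x$, all three vectors lie in the kernel of the Ron--Shen matrix, so they coincide there by (P2). Hence $c=\tilde c$ by $(i)$. The roles of $x$ and $x-$ can be exchanged, and $(ii)$ follows from (P3).

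For $(iii)$, take a long block $I$ containing $k$. The restriction of $S(x)$ to $I$ changes at only finitely many $x\in(x_1,x_2]$. Apply $(ii)$ at each of them.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $b\notin\Z$ and $d\ge1$. Then there is a nonzero jump at some point $x$. The knot points $Y_0<\dots<Y_M$ for this $x$ form an arithmetic progression with $1\le M\le N$ and with difference greater than $b-1$. The indices $m$ to which they belong also form an arithmetic progression.
\end{thm}
\begin{proof}
Suppose that all jumps vanish. Then $S(x)$ is independent of $x$, and a nonzero $c\in S(x)$ is annihilated by $P(x)-P(x-)$ for every $x$. Take $x=k+m_0b$ and row $0$. By (P3),
\begin{equation}\label{rel}
\sum_{m:\ (m-m_0)b\in\Z}w_m\,c_{k+(m_0-m)b}=0,\qquad k\in\Z,\quad 0\le m_0\le N.
\end{equation}
If $b$ is irrational, this says that $c=0$. Let $b=u/v$ in lowest terms, with $v\ge2$, and write $(1-z)^N=\sum_{m_0=0}^{v-1}z^{m_0}W_{m_0}(z^v)$. The polynomials $W_{m_0}$ have no common zero, since every $v$-th root of such a zero would equal $1$. By \eqref{rel}, each of them annihilates $c$ when evaluated at the shift by $u$. B\'ezout's identity again gives $c=0$, a contradiction.

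So let $\delta\ne0$ be a jump at $x$, and let $k_1\le k_2$ be the extreme points of its support. The row in (P2) ending in column $k_1$ and the row beginning in column $k_2$ do not annihilate $\delta$. Hence both are at knot points, and their distance exceeds $Nb-2>0$. It follows that there is a least integer $v\in[1,N]$ with $vb\in\Gamma$, say $vb=j_0\theta+k_0$. The indices $m$ with $mb\in x+\Gamma$ form a progression with difference $v$, and their knot points form a progression with difference $j_0\theta$. Finally, $|j_0|\theta>(Nb-2)/N\ge b-1$.
\end{proof}

\section{Key Lemmas}
Let $\rho_1,\dots,\rho_{N-1}$ be the zeros of
\[
E(z)=\sum_{i=0}^{N-1}\frac{z^i}{i!}.
\]
By a theorem of Schur \cite{Schur} (see also \cite{Coleman}), $E$ is irreducible over $\Q$, and its Galois group contains the alternating group on its zeros.

\begin{lem}\label{direction}
There are a number $\zeta$ with $|\zeta|=1$, an integer $r$ with $N/2\le r\le N-1$, and an ordering of the zeros such that the numbers $\mu_l=\rho_l/\zeta$ satisfy
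\[
\re\mu_1>\dots>\re\mu_r>0>\re\mu_{r+1}>\dots>\re\mu_{N-1},
\]
and such that $\sum_{l\in J}\rho_le^{\mu_l\xi}\ne0$ for every nonempty set $J$ of indices and every $\xi\in\R$.
\end{lem}
\begin{proof}
The zeros have mean $-1$, and the Galois group acts transitively on them. Averaging over the group shows that $\sum_{l\in J}\rho_l\ne0$ for $J\ne\emptyset$. Thus the entire functions $\sum_{l\in J}\rho_le^{\rho_lz}$ have countably many zeros, none at the origin. So the last condition excludes only countably many $\zeta$. The requirement that the numbers $\re\mu_l$ be distinct and nonzero excludes finitely many more.

It remains to find an open half-plane, bounded by a line through $0$ which avoids the zeros, that contains more than half of them. Suppose there is none. Then $N-1$ is even, so $E$ has no real zero, and each such line bisects the zeros. By rotating the line across a zero $\rho$, we find a zero $\rho'$ with $\rho'/\rho<0$. We cannot have $\rho'=\bar\rho$, since then $\rho+\rho'=0$. Hence $\rho,\bar\rho,\rho',\bar\rho'$ are distinct, and $\rho\bar\rho'=\bar\rho\rho'$. Apply the $3$-cycles on the last three zeros to this identity. It follows that these three distinct numbers all have the square $\bar\rho\rho'\bar\rho'/\rho$, which is impossible.
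\end{proof}

We fix $\zeta$ and $r$. For $X=(X_0,\dots,X_{N-2})\in\C^{N-1}$, put
\[
AX=\Big(X_1,\dots,X_{N-2},\,-(N-1)!\sum_{i=0}^{N-2}\frac{X_i}{i!}\Big),\qquad
\Lambda X=\sum_{i=0}^{N-2}\frac{(AX)_i}{i!}.
\]
The vectors $\e_l=(1,\rho_l,\dots,\rho_l^{N-2})/E'(\rho_l)$ form a basis. Direct computation and Lagrange interpolation give
\begin{equation}\label{eig}
A\e_l=\rho_l\e_l,\qquad \Lambda\e_l=\rho_l,\qquad \e:=\sum_l\e_l=(0,\dots,0,(N-1)!).
\end{equation}
We say that a real number $\kappa$ has \emph{index} $i$ if exactly $i$ of the numbers $\re\mu_l$ are greater than $\kappa$ and the others are smaller.

\begin{lem}\label{ode}
Let $U'=\zeta^{-1}AU$ on $\R\setminus\{0\}$ and $U(0+)-U(0-)=\alpha\e$ with $\alpha\in\C$. Suppose that $U=O(e^{\kappa\xi})$ as $\xi\to-\infty$ and $U=O(e^{\kappa'\xi})$ as $\xi\to+\infty$, where $\kappa,\kappa'$ have indices $i,i'$. Then $U=0$ in each of the following cases:
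\begin{enumerate}
\item[$(i)$] $i'=i$ and $\alpha=0$;
\item[$(ii)$] $i'=i+1$;
\item[$(iii)$] $i'=i-1$, $\alpha=0$, and $\Lambda U$ has a zero;
\item[$(iv)$] $i'=i$, and either $i\ge1$ and $\Lambda U(\xi_1-)=0$ for some $\xi_1\le0$, or $i\le N-2$ and $\Lambda U(\xi_1+)=0$ for some $\xi_1\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $U=\sum_lu_l^\pm e^{\mu_l\xi}\e_l$ for $\pm\xi>0$. Then $u_l^+-u_l^-=\alpha$ for all $l$. The growth conditions give $u_l^-=0$ for $l>i$ and $u_l^+=0$ for $l\le i'$. This proves $(i)$. In case $(ii)$, the choice $l=i+1$ gives $\alpha=0$, and then $U=0$. In case $(iii)$, $U$ is a multiple of $e^{\mu_i\xi}\e_i$, and $\Lambda\e_i\ne0$. In case $(iv)$, by \eqref{eig},
\[
\Lambda U=-\alpha\sum_{l\le i}\rho_le^{\mu_l\xi}\quad(\xi<0),\qquad
\Lambda U=\alpha\sum_{l>i}\rho_le^{\mu_l\xi}\quad(\xi>0).
\]
Lemma \ref{direction} gives $\alpha=0$, and $(i)$ applies.
\end{proof}

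For the main estimate, let $\cY$ be a set obtained from $x+\theta\Z$ by deleting points whose mutual distances exceed $b-1$. We call an integer $k$
\begin{itemize}
\item a \emph{left gap} if $[k,k+1)$ contains no point of $\cY$;
\item a \emph{right gap} if $[k+Nb,k+Nb+1)$ contains no point of $\cY$;
\item \emph{double} if $[k,k+1)$ contains at least two points of $\cY$.
\end{itemize}

\begin{lem}\label{weighted}
The following holds when $b$ exceeds a constant depending only on $N$. Put $\tau=\zeta\sqrt b$. Let $(\delta_k)$ be a complex sequence of finite support, and suppose that $H(y)=\sum_{k\le y}\delta_k(y-k+\tau)^{N-1}$ satisfies
\begin{equation}\label{rows}
\sum_{m=0}^Nw_mH(y-mb)=0,\qquad y\in\cY.
\end{equation}
Assume that there is an integer $k_*$ with these properties:
\begin{enumerate}
\item[(a)] either there are at most $r$ left gaps below $k_*$, or there are exactly $r+1$ and a double integer $k_0$ lies between the first and the last of them;
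\item[(b)] there are at most $N-1-r$ right gaps above $k_*$;
\item[(c)] for $m_*=0$ or $m_*=1$, no deleted point is within $b/4$ of $k_*+m_*b$.
\end{enumerate}
Then $\delta=0$.
\end{lem}
\begin{proof}
Put $T=\sqrt b$. Implied constants depend only on $N$.

\smallskip\noindent
\underline{\textbf{Step 1: A first order system.}}
Let $f(y)=\sum_k\delta_k(y-k)_+^{N-1}$. Put $X_{k,i}=\tau^if^{(i)}(k+)$ for $0\le i\le N-1$, and $X_k=(X_{k,0},\dots,X_{k,N-2})$. Since $f\in C^{N-2}$, Taylor's formula gives
\begin{align}
X_{k+1,i}&=\sum_{l=0}^{N-1-i}\frac{X_{k,i+l}}{l!\,\tau^l},&&0\le i\le N-2,\label{taylor}\\
H(k+\eta)&=\sum_{i=0}^{N-1}\frac{X_{k,i}}{i!}\Big(1+\frac\eta\tau\Big)^i,&&0\le\eta<1.\label{H}
\end{align}
In particular, $X_{k,N-1}=\tau(X_{k+1,N-2}-X_{k,N-2})$. Hence, for every $k$,
\begin{gather}
H(k+\eta)=O(T)\,(|X_k|+|X_{k+1}|),\label{crude}\\
X_{k+1}-X_k\in\C\,\e+O(T^{-1})\,(|X_k|+|X_{k+1}|).\label{gapstep}
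\end{gather}
If $|H(y)|\le\beta$ at some point $y\in[k,k+1)$, then \eqref{H} gives
$X_{k,N-1}=(AX_k)_{N-2}+O(T^{-1}|X_k|+\beta)$. Therefore
\begin{equation}\label{euler}
X_{k+1}=X_k+\tau^{-1}AX_k+O(T^{-2}|X_k|+T^{-1}\beta).
\end{equation}
If this bound on $H$ holds at two points of $[k,k+1)$ at distance at least $1/2$, then subtracting the two instances of \eqref{H} gives
\begin{equation}\label{double}
\Lambda X_k=O(T^{-1}|X_k|+T\beta).
\end{equation}

Next put $p(y)=\sum_k\delta_k(y-k+\tau)^{N-1}$ and $\tilde H=H-p$. Define $\tilde X_k$ from the spline $f(y)-p(y-\tau)$ as $X_k$ was defined from $f$. All the formulas above hold for $\tilde H$ and $\tilde X$. So does \eqref{rows}, because $\deg p<N$. Note that $X_k=0$ far to the left and $\tilde X_k=0$ far to the right.

\smallskip\noindent
\underline{\textbf{Step 2: The weight.}}
Fix numbers $\kappa_i>0$ of index $i$ for $0\le i\le r$, and $\kappa_i'<0$ of index $i$ for $r\le i\le N-1$. Define $\omega_k>0$ by $\omega_{k_*}=1$ and $\omega_{k+1}=e^{\kappa(k)/T}\omega_k$, with the following slopes.

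For $k<k_*$, let $\kappa(k)=\kappa_i$, where $i$ is the number of left gaps not exceeding $k$. In the second alternative of (a), we reduce $i$ by one for $k\ge k_0$. For $k\ge k_*$, let $\kappa(k)=\kappa'_{r+i}$, where $i$ is the number of right gaps in $(k_*,k]$. By (a) and (b), these slopes exist. Put
\[
\cN=\max\Big\{\max_{k\le k_*}\frac{|X_k|}{\omega_k},\ \max_{k\ge k_*}\frac{|\tilde X_k|}{\omega_k}\Big\}.
\]
Moving a distance $b/4$ away from $k_*$, on either side, reduces $\omega_k$ at least by a factor $e^{-cT}$, with $c=c(N)>0$. Since $Te^{-cT}=O(T^{-2})$, equations \eqref{rows} and \eqref{crude} give
\begin{align}
H(y)&=O(T^{-2})\,\cN\omega_k,&&y\in\cY\cap[k,k+1),\quad k<k_*,\label{left}\\
\tilde H(y)&=O(T^{-2})\,\cN\omega_k,&&y\in(\cY-Nb)\cap[k,k+1),\quad k\ge k_*.\label{right}
\end{align}
In the same way, for $y\in\cY\cap[k_*+b/3,k_*+2b/3]$,
\[
p(y)=-\sum_{m=1}^Nw_mH(y-mb)-\tilde H(y)=O(T^{-2})\,\cN .
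\]
Among these points there are $N$ whose mutual distances are comparable to $b$. Lagrange interpolation gives $p^{(i)}(z)=O(T^{-2}b^{-i})\,\cN$ for complex $z$ with $|z-k_*|\le2b$. Consequently,
\begin{equation}\label{match}
X_k=\tilde X_k+O(T^{-2})\,\cN,\qquad |k-k_*|\le b/8.
\end{equation}
For such $k$, condition (c) provides $y\in\cY$ with $y-m_*b\in[k,k+1)$. Solve \eqref{rows} for the term $m=m_*$. If $m_*=1$, write the term $m=0$ as $\tilde H(y)+p(y)$. We obtain
\begin{equation}\label{peak}
H(y-m_*b)=O(T^{-2})\,\cN .
\end{equation}
If $\cN=0$, then $p=0$. Hence $X_k=0$ for all $k$, so that $\delta=0$.

\smallskip\noindent
\underline{\textbf{Step 3: Passage to the limit.}}
Suppose that $\cN>0$ for a sequence of examples with $b\to\infty$. Let $k'$ be an index at which the maximum $\cN$ is attained. We pass to subsequences whenever necessary.

First let $(k'-k_*)/T$ be bounded. By \eqref{match}, the functions $U_b(\xi)=X_{k_*+\lfloor T\xi\rfloor}/\cN$ are uniformly bounded for $|\xi|\le T/9$. By \eqref{peak} and \eqref{euler}, they converge locally uniformly to a bounded solution $U$ of $U'=\zeta^{-1}AU$. This solution is nonzero, since $\omega_{k'}$ is bounded below. That contradicts Lemma \ref{ode}$(i)$ with $\kappa=\kappa'=0$.

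Next let $(k'-k_*)/T\to-\infty$, and put
\[
U_b(\xi)=X_{k'+\lfloor T\xi\rfloor}/(\cN\omega_{k'}).
\]
These functions are locally uniformly bounded, and $|U_b(0)|=1$. Distinct left gaps are more than $b-3$ apart. So, in the variable $\xi$, at most one left gap has a finite limit, and the others escape to infinity. If $k_0$ is used, it also either has a finite limit or escapes.

By \eqref{left} and \eqref{euler}, the functions $U_b$ converge to a solution $U$ of the same differential equation, uniformly on bounded parts of each side of the gap. In particular, $U\ne0$. By \eqref{gapstep}, the jump of $U$ at the gap is a multiple of $\e$. If $k_0$ is used, then left gaps exist, which forces $\theta>1/2$. Thus \eqref{double} applies at $k_0$. When $k_0$ has a finite limit, it follows that the corresponding one-sided value of $\Lambda U$ is zero.

Finally, $U=O(e^{\kappa_i\xi})$ at $-\infty$ and $U=O(e^{\kappa_{i'}\xi})$ at $+\infty$. Here $i'$ is obtained from $i$ by adding one if a gap has a finite limit, and subtracting one if $k_0$ has. After a translation, the four possibilities are the four cases of Lemma \ref{ode}. In case $(iv)$, the restrictions on $i$ hold because the slope between the gap and $k_0$ has index $i-1\ge0$ if $k_0$ comes first, and index $i+1\le r$ otherwise. Hence $U=0$, a contradiction.

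If $(k'-k_*)/T\to+\infty$, we argue in the same way with $\tilde X$, the right gaps and \eqref{right}. Only cases $(i)$ and $(ii)$ of Lemma \ref{ode} occur.
\end{proof}

There is one configuration of knot points to which Lemma \ref{weighted} does not apply. We treat it by producing zeros of the vectors in $S(0)$.

\begin{lem}\label{zeros}
Suppose that $b=n'+n\eps$, where $n,n'$ are positive integers with $Nn\eps<\theta$ and $n\ge Nn'$. If $b$ exceeds a constant depending only on $N$, then $d=0$.
\end{lem}
\begin{proof}
Assume that $d\ge1$. We have $b=n+n'-n\theta\in\Gamma$, so jumps occur only at points of $\Gamma$. For $x=0$, the knot points are $Y_i=-(N-i)n\theta$ for $0\le i\le N$. The point $Y_0=-Nn+Nn\eps$ belongs to $m=N$. Put
\[
k_N=Y_0-Nb=-N(n+n').
\]
The first and last columns of the support of a nonzero jump are, respectively, the last column and the first column of rows at knot points. Hence every jump at $0$ is supported in $[-Nn,-Nn']$.

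\smallskip\noindent
\underline{\textbf{Step 1.}} We claim that every $c\in S(0)$ satisfies
\begin{equation}\label{string}
c_{k_N}(t_i)=0,\qquad t_i=-(Nn-i)\eps,\quad 0\le i<Nn'.
\end{equation}
Let $\delta$ be the jump of $c$. Since $P(0-)\delta=(P(0-)-P(0))c$, the row at $Y_0$ gives
\[
(t+Nn\eps)^{N-1}\delta_{-Nn}=-w_Nt^{N-1}c_{k_N}.
\]
This proves \eqref{string} for $i=0$. Let $i\ge1$, and put $z_l=\delta_{-Nn+l}(t_i)$, so that $z_l=0$ for $l<0$. It suffices to derive a contradiction from $z_0\ne0$.

For $1\le l\le i$, row $-Nn+l$ is not at a knot point, because $i<n$. It gives
\begin{equation}\label{rec}
\sum_{s\ge0}G\big(s+(Nn-l)\eps,\ s+\eta\big)\,z_{l-s}=0,\qquad \eta=(i-l)\eps\in[0,1/N).
\end{equation}
The coefficient of $z_{l-s}$ equals $(s+\eta)^{N-1}$ for $s\le b-1$, and its modulus is always at most $2^N(s+1)^{N-1}$.

Let $N\ge3$ and $B=3^{N-1}$. For $0\le\eta\le1/3$ we have
\begin{equation}\label{dom}
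\Big(\frac{3\eta}{1+\eta}\Big)^{N-1}+\sum_{s\ge2}\Big(\frac{s+\eta}{(1+\eta)3^{s-1}}\Big)^{N-1}<1 .
\end{equation}
Indeed, all the bases are less than $1$, so it is enough to take $N=3$. With $u=1+\eta$, the inequality becomes
\[
9(u-1)^2+\frac{u^2}8+\frac{9u}{32}+\frac{45}{256}-u^2<0 .
\]
The left side is convex, and it is negative at $u=1$ and at $u=4/3$.

Suppose that $|z_{l'}|\ge B|z_{l'-1}|$ for all $l'<l$, as is the case for $l=1$. For large $b$, the terms with $s>b-1$ in \eqref{rec} are absorbed by the uniform margin in \eqref{dom}. We get
\[
\eta^{N-1}|z_l|>B\eta^{N-1}|z_{l-1}|.
\]
For $l<i$ this continues the induction. For $l=i$ it is a contradiction, since then $\eta=0$.

Let $N=2$, and put $u_l=\sum_{l'<l}(l-l')z_{l'}$. Then $u_l=0$ for $l\le0$, and $u_1\ne0$. The terms $m=0$ in \eqref{rec} add up to $(1-\eta)u_l+\eta u_{l+1}$. For $m=1,2$, the terms add up to $w_m$ times an expression of the same form, with an index at most $l+1-b$ in place of $l$ and a number in $(-1,1)$ in place of $\eta$. Therefore
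\[
|(1-\eta)u_l+\eta u_{l+1}|\le9\max_{l'\le l+2-b}|u_{l'}| .
\]
The right side is zero for $l<b-1$. Moreover, $\eta<1/2$ always, and $\eta\le3/8$ for $l\ge n'/2$, because $\eps<1/(4n')$. For large $b$, induction on $l<i$ gives $|u_{l+1}|\ge|u_l|$, and $|u_{l+1}|\ge\frac32|u_l|$ when $l\ge n'/2$. Indeed, these bounds for the earlier indices make the right side at most $9(2/3)^{b/3}|u_l|$. At $l=i$ we have $\eta=0$, which is again a contradiction. This proves \eqref{string}.

\smallskip\noindent
\underline{\textbf{Step 2.}} By (P4), a jump at $x$ can have $\delta_k\ne0$ only if $x-k\in s+\theta\Z$ for an integer $s\in[Nn',Nn]$. Since $1\equiv\eps\pmod\theta$, this requires
\begin{equation}\label{sing}
x-k\in[Nn'\eps,Nn\eps]+\theta\Z .
\end{equation}
Let $0\le l<Nn'$, $k=k_N+l$ and $0\le x\le l\eps$. Then $x-k$ is congruent modulo $\theta$ to
\[
x+(Nn+Nn'-l)\eps\in(Nn\eps,\ \theta+Nn'\eps),
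\]
so \eqref{sing} fails. Take a nonzero $c\in S(0)$. By Lemma \ref{jumps}$(iii)$, the polynomial $c_{k_N+l}$ is also the entry with index $k_N+l$ of an element of $S(l\eps)$. Now apply (P4) with $\gamma=l\eps=l-l\theta$, and \eqref{string} with $i=Nn'-1-l$. We find that $c_{k_N+l}$ vanishes at
\[
t_*=(Nn'-1-Nn)\eps<0 .
\]
This point does not depend on $l$. Hence $c_k(t_*)=0$ for $k_N\le k<-Nn$.

For $k<k_N$, the row in (P2) beginning in column $k$ ends before column $-Nn$. Its first entry $(\eta'-t)^{N-1}$ is nonzero at $t_*$. By downward induction, $c_k(t_*)=0$ for all $k<-Nn$. This contradicts Lemma \ref{jumps}$(i)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The conditions $ab<1$ and $b\notin\Z$ are necessary by the density theorem and by \cite{DP,GJKP}. Assume that they hold. Take $b_N\ge12$ so large that Lemmas \ref{weighted} and \ref{zeros} apply for $b\ge b_N$. By Lemma \ref{long}, it suffices to show that $d=0$.

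Suppose that $d\ge1$. Theorem \ref{criterion} gives a nonzero jump at some $x$, with knot points $Y_0<\dots<Y_M$. Let $\cY$ be $x+\theta\Z$ with these points deleted. Divide the jump by the greatest common divisor of its entries, and evaluate it at $t=x+\zeta\sqrt b$. The result is a nonzero complex sequence of finite support. It satisfies \eqref{rows}, which is the equation given by the row at $y$. We will contradict Lemma \ref{weighted} in the first three cases below, and Lemma \ref{zeros} in the fourth.

Every left gap has the form $\lfloor Y_i\rfloor$, and every right gap has the form $\lfloor Y_i-Nb\rfloor$. For $0\le s\le M$, put
\[
k(s)=\lfloor Y_s-b/2\rfloor .
\]
With $k_*=k(s)$, condition (c) holds for $m_*=0$. The left gaps below $k(s)$ come from points $Y_i$ with $i<s$, and the right gaps above $k(s)$ come from points with $i>s$.

\medskip\noindent
\underline{\textbf{Case 1}} \emph{Either $M<N$, or $M=N$ and $Y_N$ belongs to $m=N$.}
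In the second situation $Y_N-Nb$ is an integer. It is not a right gap, because $Y_N+\theta\in\cY$. So in both situations only points $Y_i$ with $i\le N-1$ can give right gaps. Conditions (a) and (b) hold for $k_*=k(\min\{r,M\})$.

\medskip
In the remaining cases, $M=N$ and $Y_i$ belongs to $m=N-i$. By (P4), we may assume that $x=0$. Then
\[
Y_i=-(N-i)n\theta,\qquad b=n'+n\eps,
\]
with integers $n\ge1$ and $n'$.

\medskip\noindent
\underline{\textbf{Case 2}} \emph{$Nn\eps>\theta$.}
Put $q=\lfloor(Nn+1)\eps\rfloor\ge1$ and $l=\lceil q/\eps\rceil$. The fractional part of $y=-l\theta$ is $l\eps-q<\eps$. Hence $y$ and $y'=y+\theta$ lie in the same interval $[k_0,k_0+1)$, with $k_0\in\Z$. Since $q>(Nn+1)\eps/2$, we have $Nn/2\le l-1\le Nn$. As $r\ge N/2$, it follows that
\[
Y_0\le y'\le Y_r .
\]
Take $k_*=k(r+1)$. Condition (b) holds. If one of $Y_0,\dots,Y_r$ does not give a left gap, then the first alternative of (a) holds. Otherwise none of these points lies in $[k_0,k_0+1)$, since $k_0$ is not a left gap. Then $k_0$ is double and lies between $\lfloor Y_0\rfloor$ and $\lfloor Y_r\rfloor$. This is the second alternative of (a).

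\medskip\noindent
\underline{\textbf{Case 3}} \emph{$n\theta\le Nb$.}
If $n\theta\le Nb-b/2$, take $k_*=k(r)$. Otherwise take $k_*=\lfloor Y_r\rfloor$. With the second choice, (c) holds for $m_*=1$, because $Y_{r+1}-Y_r>3b/2$. With either choice there are at most $r$ left gaps below $k_*$, and $\lfloor Y_{r+1}-Nb\rfloor\le k_*$. So only $Y_{r+2},\dots,Y_N$ can give right gaps above $k_*$, and (b) holds.

\medskip\noindent
\underline{\textbf{Case 4}} \emph{$Nn\eps<\theta$ and $n\theta>Nb$.}
Here $n'=\lfloor b\rfloor$ and $n>Nn'$. Lemma \ref{zeros} gives $d=0$.

\medskip
The equality $Nn\eps=\theta$ is impossible, since $\theta$ is irrational. So the four cases cover all possibilities, and each leads to a contradiction. Hence $d=0$. \qed

\begin{rem}\label{rest}
Section 2 requires only $b>1$. By Lemma \ref{long} and the proof of Theorem \ref{criterion}, a counterexample to Conjecture \ref{conj} with irrational $ab$ and $1<b<b_N$ must satisfy $ja+k/b=v$ for some integers $j\ne0$, $k$ and $1\le v\le N$. We do not settle the conjecture on these bounded parts of the curves. The strip $b\le1$ and the rational densities are not treated here.
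\end{rem}

\end{document}
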